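\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Stability of Forward Backward Minimal Supersolutions\\ via Tanaka's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drapeau and Mainberger on the stability of the minimal supersolution of a forward backward stochastic differential equation with respect to the forward process.
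Pointwise minima take the place of convex combinations, and one application of Tanaka's formula takes the place of martingale compactness and epi-convergence.
The generator need only be positive and lower semicontinuous.
The same argument proves that the minimal supersolution exists.
As an application, we obtain its Markov property with no continuity or monotonicity assumption on the value function.

\medskip\noindent
\textsc{Keywords:} Supersolutions of Backward Stochastic Differential Equations; Stability; Local Time; Markov Property.
\quad\textsc{AMS Classification:} 60H10, 60H30, 60J55.
\end{abstract}

\section{Introduction}

This paper is about the dependence of \emph{forward backward minimal supersolutions} on their forward process.
Given a Brownian motion $W$, a progressive process $X$, a generator $g$ and a terminal function $\varphi$, a supersolution is a pair $(Y,Z)$ such that
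\begin{equation}\label{eq:star}
Y_s-\int_s^t g_u(X_u,Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ge Y_t\quad\text{and}\quad Y_T\ge\varphi(X_T)\tag{$\ast$}
\end{equation}
for $0\le s\le t\le T$.
Let $\cE(X)$ be the smallest such $Y$.
The main theorem of Drapeau and Mainberger \cite[Section 3]{DM} says that $X^n\to X$ implies $\cE(X)\le\liminf\cE(X^n)$.
It assumes that $g$ is positive, lower semicontinuous, convex in $z$, and either monotone in $y$ or convex in $(y,z)$, and that it satisfies an epigraphical condition called \textsc{(rec)}.
The proof there replaces the generators by closed convex envelopes, solves the resulting equations by the existence theory of \cite{DHK,DKRT}, and extracts convergent convex combinations of the controls by a compactness theorem for martingales.
It then verifies the limit in three separate cases.

Our contribution is a proof in which none of these steps is needed.
We apply Tanaka's formula to $Y\wedge(Y'+a)$, where $(Y,Z)$ and $(Y',Z')$ are supersolutions.
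For $a=0$ it shows that $Y\wedge Y'$ is again a supersolution.
Integrated over $|a|\le\varepsilon$ it gives
\[
E\int_0^T 1_{\{|Y_u-Y'_u|\le\varepsilon\}}|Z_u-Z'_u|^2\,du\le C\varepsilon ,
\]
so that the controls converge in measure as soon as the value processes do.
Since a limit inferior is a limit of finite minima, Fatou's lemma then shows that a limit inferior of supersolutions is a supersolution.
Only textbook stochastic calculus is used, and even the existence of $\cE(X)$ comes out of the argument.
Nothing is averaged, so convexity, monotonicity and \textsc{(rec)} can all be dropped.

In a second part, independent of the proof just described except through its conclusion, we let $X$ be a diffusion.
The identity $\cE_t(X)=u(t,X_t)$ is obtained in \cite{DM} when the value function $u(t,\cdot)$ is continuous, or under monotonicity or convexity assumptions.
We show that it holds whenever a supersolution exists.
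We do not revisit the viscosity characterization of $u$ given in \cite{DM}.

We now turn to earlier work and to the origin of the ideas used here.
Supersolutions appear in El Karoui, Peng and Quenez \cite{EPQ}.
Minimal supersolutions for convex generators are constructed by Drapeau, Heyne and Kupper \cite{DHK}, and their stability in the generator is studied further in \cite{GHK}.
From \cite{DHK} we take the view of supersolutions as supermartingales and the use of a right limit as the candidate.
The closest work without convexity is that of Heyne, Kupper and Mainberger \cite{HKM}, who also identify the control by convergence almost everywhere and Fatou's lemma.
They assume a normalization, in its basic form $g(y,0)=0$, and obtain uniformly convergent supersolutions by Zorn's lemma in order to apply a theorem of Barlow and Protter \cite{BP}.
For increasing sequences under $L^2$ bounds, convergence in measure of the controls is the core of Peng's monotonic limit theorem \cite{Peng}.
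The estimate above is a probabilistic counterpart of the truncation estimate of Boccardo and Murat \cite{BM} for gradients, and bounding expected local times by Tanaka's formula is classical.
Working with minima and lower limits of supersolutions is familiar from the theory of viscosity solutions \cite{CIL}.

Section \ref{sec2} fixes the notation and states the classical results we use.
Section \ref{sec3} contains the complete proof of existence and stability, and Section \ref{sec4} treats the Markovian case.
A conditioning argument needed only in Section \ref{sec4} is given in the appendix.

\section{Setting and notation}\label{sec2}

Let $T>0$, let $W$ be the canonical process on the $d$-dimensional Wiener space $(\Omega,\F,P)$ over $[0,T]$, and let $(\F_t)$ be its augmented filtration.
We write $\mathcal S$ for the real valued adapted \cadlag\ processes, and $\mathcal L$ for the progressive $\R^d$-valued processes $Z$ with $\int_0^T|Z_u|^2du<\infty$ almost surely.
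Relations between random variables hold almost surely, and ``a.e.'' refers to the finite measure $P\otimes dt$.
The words positive, increasing and decreasing are meant in the weak sense, and $dU\le dV$ means that $U-V$ is decreasing.

By Fatou's lemma, a local martingale bounded from below by a martingale is a supermartingale.
We need three further standard facts.

\begin{enumerate}[label=\textsc{(f\arabic*)},leftmargin=40pt]
\item\label{F1} \emph{Regularization} \cite[Section II.2]{RY}.
If $\hat Y$ is a supermartingale, then $Y_t:=\lim_{r\downarrow t,\,r\in\mathbb Q}\hat Y_r$ for $t<T$ and $Y_T:=\hat Y_T$ define a supermartingale $Y\in\mathcal S$.
For every $t$ we have $Y_t\le\hat Y_t$.
Equality holds wherever $t\mapsto E[\hat Y_t]$ is right-continuous, hence for all but countably many $t$.

\item\label{F2} \emph{Doob--Meyer decomposition and martingale representation} \cite[Sections III.3 and IV.3]{Protter}.
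For every supermartingale $Y\in\mathcal S$ there is $Z\in\mathcal L$ with $dY\le Z\,dW$.
This $Z$ is a.e.\ unique, since a continuous local martingale of finite variation is constant.

\item\label{F3} \emph{Tanaka's formula and the occupation formula} \cite[Section IV.7]{Protter}.
A \cadlag\ semimartingale $D$ has local times $L^a$, $a\in\R$.
They are jointly measurable, continuous and increasing in time, start at $0$, and satisfy
\[
d(D-a)^+\ge 1_{\{D_->a\}}\,dD+\tfrac12\,dL^a
\quad\text{and}\quad
\int_0^T f(D_{u-})\,d[D]^c_u=\int_\R f(a)L^a_T\,da
\]
for every $a$ and every bounded Borel function $f$.
The first relation is Tanaka's formula with its positive jump terms left out.
\end{enumerate}

\section{Forward backward minimal supersolutions}\label{sec3}

A \emph{forward process} is a progressive process $X$ with values in $\R^\ell$.
Fix measurable functions $\varphi\colon\R^\ell\to\R$ and $g\colon[0,T]\times\R^\ell\times\R\times\R^d\to[0,\infty]$.
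Our only assumption on the generator $g$, besides its positivity, is
\begin{enumerate}[label=\textsc{(lsc)},leftmargin=40pt]
\item\label{lsc} $(x,y,z)\mapsto g_t(x,y,z)$ is lower semicontinuous for every $t$.
\end{enumerate}
As in \cite{DM}, a control $Z\in\mathcal L$ is \emph{admissible} if $\int Z\,dW$ is a supermartingale, and $\A(X)$ is the set of pairs $(Y,Z)\in\mathcal S\times\mathcal L$ that satisfy \eqref{eq:star} with $Z$ admissible.
We put
\[
\cE_t(X):=\essinf\{Y_t\colon (Y,Z)\in\A(X)\},
\]
which is $\infty$ if $\A(X)=\emptyset$.
A pair in $\A(X)$ is \emph{minimal} if its value process $Y$ lies below that of every other pair.
In that case $Y_t=\cE_t(X)$ for every $t$.

It is convenient to treat the drift as a process of its own.
Given $\eta\in L^1_+$, let $\eta_\cdot$ be the continuous martingale $\eta_t=E[\eta|\F_t]$.
Denote by $\cT$ the set of triples $(Y,Z,G)$, with $(Y,Z)\in\mathcal S\times\mathcal L$ and $G\ge0$ progressive and pathwise integrable, such that
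\[
Y\ge-\eta_\cdot\quad\text{and}\quad dY\le Z\,dW-G\,du .
\]
For such a triple,
\[
-\eta_\cdot\le Y\le Y+\int G\,du\le Y_0+\int Z\,dW .
\]
Hence $Z$ is admissible, and both $Y$ and $Y+\int G\,du$ are supermartingales.
Conversely, if $(Y,Z)\in\A(X)$ and $Y_T\ge-\eta$, then conditioning $Y_t\ge Y_T-\int_t^TZ_u\,dW_u$ on $\F_t$ gives $Y_t\ge-\eta_t$.
Thus, for pairs with $Y_T\ge-\eta$,
\begin{equation}\label{eq:equiv}
(Y,Z)\in\A(X)\quad\Longleftrightarrow\quad (Y,Z,g(X,Y,Z))\in\cT\ \text{ and }\ Y_T\ge\varphi(X_T).
\end{equation}

\begin{lemma}\label{lem:tanaka}
Let $(Y,Z,G)$ and $(Y',Z',G')$ belong to $\cT$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The triple equal to $(Y,Z,G)$ on $\{Y\le Y'\}$ and to $(Y',Z',G')$ on $\{Y>Y'\}$ belongs to $\cT$.
\item For every $\varepsilon>0$,
\[
E\int_0^T1_{\{|Y_u-Y'_u|\le\varepsilon\}}|Z_u-Z'_u|^2\,du\le4\varepsilon\,(Y_0\vee Y'_0+\eta_0).
\]
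\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=Y-Y'$, and for $a\in\R$ let $N^a=Y\wedge(Y'+a)=Y-(D-a)^+$.
Let $(Z^a,G^a)$ equal $(Z,G)$ on $\{D\le a\}$ and $(Z',G')$ on $\{D>a\}$.
Since $D_-=D$ a.e., \ref{F3} gives
\begin{equation}\label{eq:tanaka}
dN^a\le1_{\{D_-\le a\}}\,dY+1_{\{D_->a\}}\,dY'-\tfrac12\,dL^a\le Z^a\,dW-G^a\,du-\tfrac12\,dL^a .
\end{equation}
The case $a=0$ proves \textit{(i)}.

If $a\ge0$, then $N^a_0\le Y_0$ and $N^a\ge-\eta_\cdot$.
If $a<0$, then $N^a_0\le Y'_0+a$ and $N^a\ge a-\eta_\cdot$.
In both cases \eqref{eq:tanaka} yields
\[
0\le\tfrac12L^a\le Y_0\vee Y_0'+\eta_\cdot+\int Z^a\,dW .
\]
The right-hand side is a positive local martingale, so $E[L^a_T]\le2(Y_0\vee Y'_0+\eta_0)$.
Integrating over $|a|\le\varepsilon$ and using the occupation formula with $d[D]^c=|Z-Z'|^2du$ proves \textit{(ii)}.
\end{proof}

Existence and stability both follow from the next proposition.

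\begin{proposition}\label{prop:liminf}
Assume \ref{lsc}.
Let $X^n,X$ be forward processes such that $X^n\to X$ a.e., $\varphi(X_T)\le\liminf\varphi(X^n_T)$, and $\varphi(X^n_T)\ge-\eta$ for some $\eta\in L^1_+$.
Let $(Y^n,Z^n)\in\A(X^n)$ satisfy $\liminf Y^n_0<\infty$.
Then there is $(Y,Z)\in\A(X)$ such that $Y_t\le\liminf Y^n_t$ for every $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: The candidate.}
Let $\hat Y=\liminf Y^n$.
The $Y^n$ are supermartingales bounded from below by $-\eta_\cdot$, and $\hat Y_0<\infty$.
By Fatou's lemma, $\hat Y$ is a supermartingale.
Its regularization $Y$ from \ref{F1} satisfies $Y_t\le\hat Y_t$ for every $t$, $Y=\hat Y$ a.e., and $Y_T=\hat Y_T\ge\varphi(X_T)\vee(-\eta)$.
In particular $Y\ge-\eta_\cdot$, and \ref{F2} provides $Z$ with $(Y,Z,0)\in\cT$.
By \eqref{eq:equiv}, it remains to show that $(Y,Z,G)\in\cT$ for $G:=g(X,Y,Z)$.

\smallskip
\emph{Step 2: Finite minima.}
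As $m\to\infty$, the process $\min_{n\le k\le m}Y^k$ decreases to the real valued process $I^n:=\inf_{k\ge n}Y^k$.
We can therefore choose $m_n\ge n$ such that $\bar Y^n:=\min_{n\le k\le m_n}Y^k$ satisfies
\[
\bar Y^n_0\le\hat Y_0+1\quad\text{and}\quad(P\otimes dt)\big(\bar Y^n>I^n+1/n\big)\le2^{-n}.
\]
At each $(\omega,t)$, let $(\bar X^n,\bar Z^n)$ equal $(X^k,Z^k)$ for the first index $k\in\{n,\dots,m_n\}$ attaining this minimum, and put $\bar G^n=g(\bar X^n,\bar Y^n,\bar Z^n)$.
Repeated use of Lemma \ref{lem:tanaka}\,\textit{(i)} shows that $(\bar Y^n,\bar Z^n,\bar G^n)\in\cT$.
Since the selected index is at least $n$, we have $\bar X^n\to X$ a.e.
Since $I^n\uparrow\hat Y$, the Borel--Cantelli lemma gives $\bar Y^n\to Y$ a.e.

\smallskip
\emph{Step 3: Convergence of the controls.}
Apply Lemma \ref{lem:tanaka}\,\textit{(ii)} to $(\bar Y^n,\bar Z^n,\bar G^n)$ and $(Y,Z,0)$.
By Chebyshev's inequality, for all $\delta,\varepsilon>0$,
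\[
(P\otimes dt)\big(|\bar Z^n-Z|>\delta\big)\le(P\otimes dt)\big(|\bar Y^n-Y|>\varepsilon\big)+\frac{4\varepsilon}{\delta^2}\,(\hat Y_0+1+\eta_0).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\bar Z^n\to Z$ in measure.
We pass to a subsequence of $(\bar X^n,\bar Y^n,\bar Z^n)$ that converges a.e.
Then \ref{lsc} gives $G\le\liminf\bar G^n$ a.e.

\smallskip
\emph{Step 4: Verification.}
For $s<t$ we have $\bar Y^n_s\ge E[\bar Y^n_t+\int_s^t\bar G^n_u\,du\,|\,\F_s]$.
Moreover $\bar Y^n_t\ge-\eta_t$ and $\liminf\bar Y^n_t\ge\hat Y_t\ge Y_t$.
By Fubini's theorem, for almost every $s$ we have $\bar Y^n_s\to Y_s$ almost surely.
For these $s$ and all $t>s$, Fatou's lemma yields
\begin{equation}\label{eq:super}
Y_s\ge E\Big[Y_t+\int_s^tG_u\,du\,\Big|\,\F_s\Big].
\end{equation}
For arbitrary $s<t$, take such times $s_j\downarrow s$.
Then $Y_s\ge E[Y_{s_j}|\F_s]\ge E[Y_t+\int_{s_j}^tG_u\,du\,|\,\F_s]$, and \eqref{eq:super} follows by monotone convergence.
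So $\int_0^TG_u\,du$ is integrable and $Y+\int G\,du$ is a supermartingale in $\mathcal S$.
By \ref{F2}, there is $Z'\in\mathcal L$ with $dY\le Z'\,dW-G\,du$.
In particular $dY\le Z'\,dW$, so $Z'=Z$ by the uniqueness in \ref{F2}.
Hence $(Y,Z,G)\in\cT$.
\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
Assume \ref{lsc}, $\varphi(X_T)^-\in L^1$ and $\A(X)\ne\emptyset$.
Then $\A(X)$ has a unique minimal element.
\end{theorem}

\begin{proof}
Take $\eta=\varphi(X_T)^-$.
By \eqref{eq:equiv} and Lemma \ref{lem:tanaka}\,\textit{(i)}, the set of value processes of $\A(X)$ is closed under pointwise minima of two elements.
On this set, $J(Y):=E[\int_0^TY_t\,dt+Y_T]$ is finite and bounded from below.
Let $(Y^n)$ be a minimizing sequence.
Replacing $Y^n$ by $Y^n\wedge Y^1$, we may assume $Y^n_0\le Y^1_0$.
Proposition \ref{prop:liminf} with $X^n=X$ and Fatou's lemma then give a minimizer $Y$.
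For any other value process $Y'$ we have $J(Y\wedge Y')\ge J(Y)$.
Hence $Y\le Y'$ a.e.\ and at $T$, and so at all times by right-continuity.
The control is unique by \ref{F2}.
\end{proof}

We come to the stability theorem of \cite{DM}, with \ref{lsc} in place of the assumptions made there on $g$.

\begin{theorem}[Stability]\label{thm:stability}
Assume \ref{lsc} and let $\varphi$ be lower semicontinuous.
Let $X^n,X$ be forward processes such that $X^n_t\to X_t$ almost surely for every $t$, and $\varphi(X^n_T)\ge-\eta$ for some $\eta\in L^1_+$.
Then:
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\cE_0(X)\le\liminf\cE_0(X^n)$.
\item If $x\mapsto g(x,\cdot,\cdot)$ and $\varphi$ are increasing, and $(X^n_t)$ is increasing in $n$ for every $t$, then $\cE_0(X)=\lim\cE_0(X^n)$.
\item If $\liminf\cE_0(X^n)<\infty$, then $\cE_t(X)\le\liminf\cE_t(X^n)$ for every $t$.
\end{enumerate}
\end{theorem}

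\begin{proof}
Suppose that $\liminf\cE_0(X^n)<\infty$.
Indices with $\A(X^n)=\emptyset$ do not affect any of the lower limits, and we discard them.
For the others, let $(Y^n,Z^n)$ be the minimal element of $\A(X^n)$.
Fubini's theorem gives $X^n\to X$ a.e., and lower semicontinuity gives $\varphi(X_T)\le\liminf\varphi(X^n_T)$.
Proposition \ref{prop:liminf} thus provides $(Y,Z)\in\A(X)$ with
\[
\cE_t(X)\le Y_t\le\liminf Y^n_t=\liminf\cE_t(X^n)\quad\text{for every }t .
\]
This proves \textit{(iii)}, and also \textit{(i)}, which is trivial when its right-hand side is infinite.
Under the assumptions of \textit{(ii)} we have $\A(X)\subseteq\A(X^n)$.
Hence $\cE_0(X^n)\le\cE_0(X)$ for all $n$, and \textit{(ii)} follows from \textit{(i)}.
\end{proof}

\begin{remark}\label{rem:rec}
Condition \textsc{(rec)} of \cite{DM} requires $g(x,\cdot,\cdot)\le\sup_nh^n$ whenever $x_k\to x$.
Here $h^n$ is the greatest lower semicontinuous minorant of all $g(x_k,\cdot,\cdot)$, $k\ge n$, that is convex in $(y,z)$, or in $z$ in the monotone case.
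If $(y_k,z_k)\to(y,z)$, then $h^n(y,z)\le\liminf_kg(x_k,y_k,z_k)$.
So \textsc{(rec)} implies \ref{lsc}, and Theorem \ref{thm:stability} contains the result of \cite{DM}.

The extension is strict even for convex generators.
Take $\ell=d=1$, $g(x,y,z)=(1-xz)^+$ and $x_k=1/k$.
Then $h^n$ is convex in $z$ and at most $1$, hence constant in $z$, and it vanishes at $z=n$.
Thus $\sup_nh^n=0<1=g(0,\cdot,\cdot)$, and \textsc{(rec)} fails although $g$ is continuous.
\end{remark}

\section{Markovian minimal supersolutions}\label{sec4}

Let $\mu\colon[0,T]\times\R^\ell\to\R^\ell$ and $\sigma\colon[0,T]\times\R^\ell\to\R^{\ell\times d}$ be measurable and uniformly Lipschitz in $x$, with $\mu_\cdot(0)$ and $\sigma_\cdot(0)$ square integrable.
For $\xi\in L^2(\F_t)$, let $X^{t,\xi}$ be the unique solution on $[t,T]$ of
\begin{equation}\label{eq:sde}
X_s=\xi+\int_t^s\mu_r(X_r)\,dr+\int_t^s\sigma_r(X_r)\,dW_r .
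\end{equation}
It is square integrable and satisfies the standard estimate
\begin{equation}\label{eq:flow}
E\Big[\sup_{t\le s\le T}|X^{t,\xi}_s-X^{t,\xi'}_s|^2\Big]\le c\,E\big[|\xi-\xi'|^2\big].
\end{equation}
The \emph{shifted problem} at $(t,x)$ is \eqref{eq:star} on $[t,T]$, with forward process $X^{t,x}$ and with the augmented filtration of $W-W_t$.
Section \ref{sec3} applies to it unchanged.
Let $u(t,x)$ be the infimum of the initial values of its supersolutions with admissible control.
This is the value function of \cite{DM}.

\begin{theorem}\label{thm:markov}
Assume \ref{lsc}, and let $\varphi$ be lower semicontinuous with $\varphi(x)\ge-C(1+|x|)$ for some $C\ge0$.
Fix $t\in[0,T]$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The function $u(t,\cdot)$ is lower semicontinuous with values in $\,]-\infty,\infty]$.
\item Let $\xi\in L^2(\F_t)$, and let $X$ be a forward process equal to $X^{t,\xi}$ on $[t,T]$.
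Then $\cE_t(X)\ge u(t,\xi)$, with equality if $\A(X)\neq\emptyset$.
\end{enumerate}
In particular, if $X$ solves \eqref{eq:sde} on $[0,T]$ and $\A(X)\ne\emptyset$, then $\cE_t(X)=u(t,X_t)$.
\end{theorem}

\begin{proof}
Suppose that $\xi^n\in L^2(\F_t)$ and $|\xi^n-\xi|\le2^{-n}$.
By \eqref{eq:flow}, $\Delta:=\sum_n\sup_s|X^{t,\xi^n}_s-X^{t,\xi}_s|$ is integrable.
Hence $X^{t,\xi^n}\to X^{t,\xi}$ uniformly almost surely, and
\begin{equation}\label{eq:eta}
\varphi(X^{t,\xi^n}_T)\wedge\varphi(X^{t,\xi}_T)\ge-\eta,\quad\text{where }\eta:=C(1+|X^{t,\xi}_T|+\Delta)\in L^1_+ .
\end{equation}

\emph{Point (i).}
We have $u(t,x)\ge-E[\varphi(X^{t,x}_T)^-]>-\infty$.
If $x_n\to x$, pass to a subsequence that realizes $\liminf u(t,x_n)$ and satisfies $|x_n-x|\le2^{-n}$.
Then apply Theorem \ref{thm:stability} to the shifted problem.

\emph{Point (ii).}
The inequality follows from Lemma \ref{lem:condition} in the appendix.
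Suppose that $\A(X)\neq\emptyset$ and let $(Y,Z)$ be its minimal element, so that $u(t,\xi)\le Y_t<\infty$.
Choose a sequence $(x_k)$ such that the points $(x_k,u(t,x_k))$ are dense in the \emph{graph} of $u(t,\cdot)$ over $\{u(t,\cdot)<\infty\}$.
Let $k_n$ be the first $k$ with
\[
|x_k-\xi|+|u(t,x_k)-u(t,\xi)|\le2^{-n}.
\]
Then $k_n$ and $\xi^n:=x_{k_n}$ are $\F_t$-measurable, and $X^{t,\xi^n}=X^{t,x_k}$ on $\{k_n=k\}$.

Let $(Y^k,Z^k)$ be the minimal supersolution of the shifted problem at $(t,x_k)$, so that $Y^k_t=u(t,x_k)$.
Define
\[
(\bar X^n,\bar Y^n,\bar Z^n)=(X^{t,x_k},Y^k,Z^k)\quad\text{on }\{k_n=k,\ u(t,x_k)\le Y_t\}\times[t,T],
\]
and $(\bar X^n,\bar Y^n,\bar Z^n)=(X,Y,Z)$ elsewhere.
The switch at time $t$ only adds a downward jump, so \eqref{eq:star} holds with forward process $\bar X^n$.
By the independence of $W-W_t$ and $\F_t$, we have $Y^k_s\ge E[\varphi(X^{t,x_k}_T)|\F_s]$ for $s\ge t$.
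With \eqref{eq:eta} this gives $\bar Y^n\ge-\eta_\cdot$, and so $(\bar Y^n,\bar Z^n)\in\A(\bar X^n)$ by \eqref{eq:equiv}.
Since $\bar Y^n_0\le Y_0$ and $\bar Y^n_t=Y_t\wedge u(t,\xi^n)$, Proposition \ref{prop:liminf} yields
\[
\cE_t(X)\le\liminf\bar Y^n_t\le\lim u(t,\xi^n)=u(t,\xi).\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:markov} contains every assertion of the theorem in \cite[Section 4]{DM} except one, namely that $u(t,\cdot)$ is convex when $g,\varphi,\mu,\sigma$ are convex.
That assertion needs a stronger hypothesis.
For $\ell=d=1$, $g=\sigma=0$, $\mu(x)=|x|$ and $\varphi(x)=-x$, we find $u(t,x)=e^{-(T-t)}x^--e^{T-t}x^+$, which is not convex for $t<T$.
It is true if $g$ and $\varphi$ are convex and $\mu$ and $\sigma$ are affine in $x$.
Indeed, $X^{t,x}$ is then affine in $x$, and convex combinations of supersolutions are supersolutions.
\end{remark}

\appendix
\section{Conditioning on the past: a technical result}

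The following pathwise argument is the one used in \cite[Section 4]{DM}.
We include it with details.

\begin{lemma}\label{lem:condition}
In the setting of Theorem \ref{thm:markov}\,\textit{(ii)}, every $(Y,Z)\in\A(X)$ satisfies $Y_t\ge u(t,\xi)$.
\end{lemma}

\begin{proof}
Split a path into its restriction $\bar\omega$ to $[0,t]$ and its increments after $t$.
This identifies $P$ with a product $P_1\otimes P_2$, and $\xi$ and $Y_t$ with functions of $\bar\omega$.
For a process $V$, write $V^{\bar\omega}$ for its section at $\bar\omega$, restricted to $[t,T]$.
All statements below hold for $P_1$-almost every $\bar\omega$.
By Fubini's theorem at rational times and at $T$, and by right-continuity, sections of adapted \cadlag\ processes are \cadlag\ and adapted to the shifted filtration.

Every $H\in\mathcal L$ agrees a.e.\ with a process that is predictable for the uncompleted filtration, and we use this version.
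Then $H^{\bar\omega}$ is progressive and pathwise square integrable, and
\begin{equation}\label{eq:section}
\Big(\int_t^\cdot H\,dW\Big)^{\bar\omega}=\int_t^\cdot H^{\bar\omega}\,dW\qquad P_2\text{-almost surely}.
\end{equation}
This is clear for simple $H$.
In general, choose simple $H^j$ such that $\int_t^T|H^j-H|^2ds\to0$ and $\sup_s|\int_t^s(H^j-H)\,dW|\to0$ almost surely.
By Fubini's theorem, both limits hold $P_2$-almost surely for the sections.
The first implies that the right-hand side of \eqref{eq:section} for $H^j$ converges in $P_2$-probability to that for $H$.
The second gives the convergence of the left-hand side, which proves \eqref{eq:section}.

Applying \eqref{eq:section} to the rows of $\sigma(X)1_{[t,T]}$ shows that $X^{\bar\omega}$ solves \eqref{eq:sde} from $\xi(\bar\omega)$.
Hence $X^{\bar\omega}=X^{t,\xi(\bar\omega)}$.
Applying it to $Z$ shows that $(Y^{\bar\omega},Z^{\bar\omega})$ satisfies \eqref{eq:star} on $[t,T]$ with this forward process.
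Finally, $Y\ge-\eta_\cdot$ for $\eta=\varphi(X_T)^-$, and the section of $\eta_\cdot$ is a $P_2$-martingale by Fubini's theorem.
So $Z^{\bar\omega}$ is admissible, and the definition of $u$ gives $Y_t(\bar\omega)\ge u(t,\xi(\bar\omega))$.
\end{proof}

\end{document}
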